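# Intrinsic ergodicity under almost specification: three mistakes and the log log n threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer three questions of Climenhaga and Pavlov. A subshift with almost specification and at most three mistakes per word has a unique equilibrium state for every Bowen potential. The number three is optimal. The same conclusion holds under left almost specification with at most $\frac15\log\log n$ mistakes in words of length $n$, and this order of growth is optimal. Finally, left almost specification with a sublinear mistake function allows arbitrarily many fully supported ergodic measures of maximal entropy.

## 1. Introduction

Let $X\subset A^{\mathbb Z}$ be a subshift over a finite alphabet, with shift $\sigma$ and language $\mathcal L$. Words in $\mathcal L$ are called *legal*. We write $d$ for the Hamming distance between words of equal length. Logarithms are natural. Let $g(n)=o(n)$.

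- $X$ has **almost specification (AS)** with mistake function $g$ if for all $w_1,\dots,w_k\in\mathcal L$ there is a legal word $w_1'\cdots w_k'$ with $d(w_i,w_i')\le g(|w_i|)$ for all $i$.
- $X$ has **left almost specification (LAS)** with mistake function $g$ if for all $u,w\in\mathcal L$ there is a legal word $u'w$ with $d(u,u')\le g(|u|)$.

AS is due to Pfister and Sullivan [PS] and Thompson [T]. LAS, which implies AS, is due to Climenhaga and Pavlov [CP].

A continuous $\varphi:X\to\mathbb R$ is a **Bowen potential** if the differences of Birkhoff sums $|S_n\varphi(x)-S_n\varphi(y)|$ are bounded uniformly over all $n$ and all $x,y$ with $x[0,n)=y[0,n)$. Hölder functions are examples. The equilibrium states of $\varphi=0$ are the measures of maximal entropy (MMEs).

### Previous results

Bowen [B] proved that specification implies uniqueness of the equilibrium state for these potentials. Climenhaga and Thompson [CT] asked whether AS implies uniqueness of the MME. Kwietniak, Oprocha and Rams [KOR] and Pavlov [P] showed that it does not. Pavlov's example has $g\equiv4$.

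Climenhaga and Pavlov [CP] proved uniqueness of the MME under AS with $g\equiv1$, and under LAS with bounded $g$. They also gave an LAS example with $g(n)=1+2\lfloor\log_2\log_2n\rfloor$ and two MMEs with disjoint supports. To my knowledge these are the best results to date. They asked:

- **[CP, Question 1.3]** Does AS with $g\equiv2$ or $g\equiv3$ imply uniqueness of the MME?
- **[CP, Question 1.5]** Is there an unbounded $g$ for which LAS implies uniqueness of the MME?
- **[CP, Question 1.6]** Can a subshift with LAS have several fully supported ergodic MMEs?

### New results

The answer to all three questions is yes.

**Theorem A.** *If $X$ has AS with $g\equiv3$, then every Bowen potential on $X$ has a unique equilibrium state.*

Together with [P], this shows that a constant mistake function forces a unique MME if and only if it allows at most three mistakes.

**Theorem B.** *If $X$ has LAS and $g(n)\le\frac15\log\log n$ for infinitely many $n$, then every Bowen potential on $X$ has a unique equilibrium state.*

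By the example in [CP], this is optimal up to the constant, whose best value we do not determine. It is remarked in [CP], without proof, that higher-power presentations give counterexamples with $g(n)<C\log\log n$ for every $C>0$. Theorem B shows that this remark is incorrect. Grouping letters into blocks shortens a gap, but need not reduce the number of widely scattered mistakes.

**Theorem C.** *For every $q$ there is a subshift with LAS that has at least $q$ fully supported ergodic MMEs.*

### Method

The proof of Theorem A starts from an idea of Wu, Oprocha and Chen [WOC]: by repeating a gluing problem periodically, one can solve it inside the measure center. This makes the subshift irreducible at no cost in mistakes. Irreducibility lets us split a budget of three mistakes between the two ends of a word, so that one end needs only one. It also lets us protect marker words by repeating them. As a result, typical words can be concatenated after a single repair each.

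Choosing a length of order $n$ gains entropy $\log n$, and one repair loses $\log n$. The divergence of $\sum1/n$ breaks this tie. If there were two equilibrium states, alternating between them would make the lengths recoverable, and the gain would exceed what the pressure allows.

For Theorem B we choose the lengths at random from about $\log\log n$ scales, so that the repairs cannot cancel the gain at every scale. Theorem C uses $\beta$-expansions with a variable base.

## 2. Preliminaries

We write $H$ for Shannon entropy. For a countably valued random variable $Y$ and positive summable weights $\pi$, Gibbs' inequality says
$$H(Y)\le \mathbb E[-\log \pi(Y)]+\log\sum_y\pi(y).\tag{1}$$
In particular $H(Z)\le(1+\mathbb EZ)\log2$ if $Z$ takes nonnegative integer values. Also, a random word of finite mean length has finite entropy.

In Sections 2–5, $\varphi$ is a Bowen potential, normalized to have pressure zero. For $w\in\mathcal L$ let $[w]=\{x\in X:x[0,|w|)=w\}$ and $\Phi(w)=\max_{[w]}S_{|w|}\varphi$. There is $D\ge1$ such that, whenever the words involved are legal,
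$$|\Phi(w)|\le D|w|,\quad|\Phi(uv)-\Phi(u)-\Phi(v)|\le D,\quad|\Phi(w)-\Phi(w')|\le D\,d(w,w').\tag{2}$$
For the last inequality, apply the Bowen property to the at most $d(w,w')+1$ intervals on which the words agree.

Define the *excess* of a random legal word $W$ by
$$\mathcal E(W)=H(W)+\mathbb E\,\Phi(W).$$

**Lemma 1.** *If $W_k$ are random legal words with $\mathbb E|W_k|=O(k)$, then $\limsup_k\mathcal E(W_k)/k\le0$.*

*Proof.* Since the pressure is zero, $\sum_{w\in\mathcal L}e^{\Phi(w)-\delta|w|}<\infty$ for every $\delta>0$. By (1), $\mathcal E(W_k)\le\delta\,\mathbb E|W_k|+C_\delta$. ∎

Equilibrium states exist on every subshift. If there is more than one, ergodic decomposition gives two distinct ergodic ones, $\mu_+$ and $\mu_-$. We prove Theorems A and B by assuming this and contradicting Lemma 1.

Choose a word $z$ with $\mu_+[z]\ne\mu_-[z]$, and real numbers $c_1,c_2$ with $c_1\mu_\pm[z]+c_2=\pm2$. Put
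$$F(w)=c_1\cdot\#\{\text{occurrences of }z\text{ in }w\}+c_2|w|.$$
After increasing $D$, the inequalities (2) also hold for $F$.

For $\varepsilon=\pm1$, call a word **$(\varepsilon,M)$-regular** if each of its prefixes and suffixes $v$ satisfies
$$\varepsilon F(v)\ge|v|-M.$$
Let $E_\varepsilon(M)$ be the set of $x$ for which this inequality holds for all $v=x[0,t)$ and all $v=x[-t,0)$, $t\ge0$. By the ergodic theorem,
$$\mu_\varepsilon(E_\varepsilon(M))\to1\quad\text{as }M\to\infty.\tag{3}$$
If $\sigma^ax$ and $\sigma^bx$ lie in $E_\varepsilon(M)$ and $a<b$, then $x[a,b)$ is $(\varepsilon,M)$-regular.

## 3. From three mistakes to one

The *measure center* of $X$ is the subshift $Y$ whose language consists of the words with positive measure for some invariant measure. It carries all invariant measures. A subshift is *irreducible* if for all legal $u,v$ some word $utv$ is legal.

The next lemma is a symbolic form of [WOC, Theorem 6.7]; see also [CP]. We use an invariant measure where [WOC] uses a minimal point.

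**Lemma 2.** *If $X$ has AS with $g\equiv3$, then $Y$ has AS with $g\equiv3$ and is irreducible.*

*Proof.* Let $w_1,\dots,w_k\in\mathcal L$ have total length $n$. Let $\mathcal V$ be the finite set of words $w_1'\cdots w_k'$ with $d(w_i,w_i')\le3$ for all $i$. Apply AS to longer and longer periodic repetitions of the list $w_1,\dots,w_k$. By compactness, the set
$$\{x\in X:\ x[jn,(j+1)n)\in\mathcal V\text{ for all }j\in\mathbb Z\}$$
is nonempty. It is closed and $\sigma^n$-invariant, so it carries a $\sigma^n$-invariant probability measure. Averaging $n$ shifts of this measure gives an invariant measure with positive mass on $[v]$ for some $v\in\mathcal V$. Thus $v\in\mathcal L(Y)$, which proves AS for $Y$.

Let $u,v\in\mathcal L(Y)$. By Poincaré recurrence, some word of $\mathcal L(Y)$ contains four disjoint copies of $u$, and another contains four disjoint copies of $v$. Glue these two words in $Y$. A copy of $u$ and a copy of $v$ survive. ∎

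So for Theorem A we may assume that $X$ is irreducible. The next pigeonhole argument follows the one used for $g\equiv1$ in [CP].

**Lemma 3.** *Either $X$ or its mirror image has the following property:*

$(*)$ *For all $u,w\in\mathcal L$ there is a legal word $u'w'$ with $d(u,u')\le1$ and $d(w,w')\le3$.*

*Proof.* Suppose both fail. Then there are legal $u_1,w_1$ such that every gluing with at most three changes in $w_1$ makes at least two changes in $u_1$. There are also legal $u_2,w_2$ such that every gluing with at most three changes in $u_2$ makes at least two changes in $w_2$.

Choose $t$ with $w_2tu_1\in\mathcal L$, and apply AS to the three words $u_2$, $w_2tu_1$, $w_1$. The middle word must receive at least four changes, a contradiction. ∎

Reflection preserves AS and the Bowen property, so we may assume $(*)$.

For nonempty legal $u,w$, let $\kappa(u,w)$ be the Hamming distance from $uw$ to the nearest legal word. Since $\kappa\le4$, some pair $(s,p)$ maximizes $\kappa$. (Extremal choices of this kind also appear in [CP].) Put
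$$\mathcal G=\{t:\ pts\in\mathcal L\}.$$

**Lemma 4.** *If $t_1,t_2\in\mathcal G$, then $t_1ct_2\in\mathcal G$ for some word $c$ of length $|s|+|p|$.*

*Proof.* By maximality, some legal word lies within distance $\kappa(s,p)$ of $(pt_1s)(pt_2s)$. Its subword $c$ in the position of the central $sp$ is legal, so $d(c,sp)\ge\kappa(s,p)$. Hence there are no other changes, and $pt_1ct_2s\in\mathcal L$. ∎

**Lemma 5.** *For every invariant measure $\mu$ there are a closed set $E'$ with $\mu(E')>0$ and an integer $\ell'$ with the following property. For all $x\in E'$ and $n\ge1$ there is a word $aR'b\in\mathcal G$ with*
$$d(R',x[0,n))\le1,\qquad|a|,|b|\le\ell'.$$

*Proof.* By irreducibility, fix a legal word $u$ containing three disjoint copies of $p$, and a legal word $v$ containing four disjoint copies of $s$. For a word $y$, define the closed set
$$E^y=\{x\in X:\ y\,x[0,n)\in\mathcal L\text{ for all }n\}.$$

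Given $x\in X$, apply $(*)$ to $u$ and $x[0,n)$, and pass to a limit along a subsequence of $n$. We obtain a word $u'$ with $d(u,u')\le1$ and a one-sided sequence $x'$ that differs from $x[0,\infty)$ in at most three places, such that all prefixes of $u'x'$ are legal.

Take $m$ beyond these places and put $y=u'x'[0,m)$. Then $\sigma^mx\in E^y$, and $y$ contains two disjoint copies of $p$. Thus countably many sets $\sigma^{-m}E^y$ of this kind cover $X$. Fix such a $y$ with $\mu(E^y)>0$, and let $E'=E^y$.

For $x\in E'$, apply $(*)$ to $y\,x[0,n)$ and $v$. A copy of $p$ survives in $y$, a copy of $s$ survives in $v$, and $x[0,n)$ receives at most one change. The word between the surviving copies is the required element of $\mathcal G$, with $\ell'=\max(|y|,|v|)$. ∎

## 4. Proof of Theorem A

We first measure the gain from cutting an orbit at a random return time.

**Lemma 6.** *Let $\mu$ be an ergodic equilibrium state and let $\mu(E)>0$. Let $x$ have law $\mu_E=\mu(\cdot\mid E)$, and let $r_j(x)$ be its $j$-th return time to $E$. Let $J$ be a bounded positive integer random variable independent of $x$, and put $R=x[0,r_J(x))$. Then $\mathbb E|R|<\infty$ and*
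$$\mathcal E(R)\ge H(J),\qquad\mathbb E\log|R|\le\mathbb E\log J-\log\mu(E).$$

*Proof.* The first return map preserves $\mu_E$. Kac's formula gives
$$\mathbb E\,S_{r_j}\psi=\frac{j}{\mu(E)}\int\psi\,d\mu$$
for bounded measurable $\psi$. Taking $\psi=1$ shows that $\rho:=\mathbb E|R|$ equals $\mathbb EJ/\mu(E)$, and Jensen's inequality gives the bound on $\mathbb E\log|R|$. Taking $\psi=\varphi$ gives
$$\mathbb E\Phi(R)\ge\rho\int\varphi\,d\mu=-\rho h(\mu).$$
It remains to show that $H(R)\ge\rho h(\mu)+H(J)$.

Take copies $J_1,J_2,\dots$ of $J$, independent of each other and of $x$. Cut $x[0,\infty)$ at the times $r_{J_1+\dots+J_i}(x)$, and let $\mathbf R$ be the list of the first $k$ pieces. Each piece has the law of $R$, and their total length is $\rho k+o(k)$ almost surely.

Fix $\delta\in(0,1)$. Put $n=\lfloor(1-\delta)\rho k\rfloor$ and $Y=x[0,n)$. Then
$$kH(R)\ge H(\mathbf R)=H(Y)+H(\mathbf R\mid Y)-H(Y\mid\mathbf R).$$
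We estimate the three terms.

- Since $\mu_E\le\mu/\mu(E)$, the Shannon–McMillan–Breiman theorem and Fatou's lemma give $H(Y)\ge nh(\mu)-o(k)$.
- For fixed $x$, the map $(J_1,\dots,J_k)\mapsto\mathbf R$ is injective. So $H(\mathbf R\mid Y)\ge H(\mathbf R\mid x)=kH(J)$.
- The list $\mathbf R$ determines $Y$ unless its total length is less than $n$. That event has probability $o(1)$, so $H(Y\mid\mathbf R)=o(k)$.

Divide by $k$, let $k\to\infty$, and then let $\delta\to0$. ∎

Now suppose that $\mu_+\ne\mu_-$ are as in Section 2. Let $E'_\varepsilon$ be the set given by Lemma 5 for $\mu_\varepsilon$. By (3), we can fix $M$ so that
$$E_\varepsilon=E'_\varepsilon\cap E_\varepsilon(M)$$
has positive $\mu_\varepsilon$-measure for both signs.

We will choose a large integer $K$ and then a much larger integer $N$. Constants denoted by $C$ do not depend on $K,N,i,k$.

**Step 1: the random word.** Let $\mathbb P(J=j)=1/(jS)$ for $N\le j\le KN$, where $S=\sum_{j=N}^{KN}1/j\ge\log K$. Then $H(J)=\mathbb E\log J+\log S$.

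Put $\varepsilon_i=(-1)^i$. Let $R_i=x_i[0,r_{J_i}(x_i))$ be independent words constructed as in Lemma 6 from $\mu_{\varepsilon_i}$, $E_{\varepsilon_i}$ and this law of $J$. Discard the null set on which some return time is undefined. Each $R_i$ is $(\varepsilon_i,M)$-regular, has length at least $N$, and satisfies
$$\mathcal E(R_i)-\mathbb E\log|R_i|\ge\log\log K-C.\tag{4}$$

Apply Lemma 5 to each $R_i$ and join the results using Lemma 4, making all choices by fixed rules. This gives a legal word
$$W_k=U_1\cdots U_k,\qquad U_i=a_iR_i'b_i,\qquad d(R_i,R_i')\le1,\qquad|a_i|,|b_i|\le\ell.$$
The connecting words have been absorbed into the $b_i$. The constant $\ell$ does not depend on $K,N,i,k$. For fixed $K,N$ we have $\mathbb E|W_k|=O(k)$. By (2),
$$\Phi(W_k)\ge\sum_{i\le k}\Phi(R_i)-Ck.\tag{5}$$
Given $U_i$, $|a_i|$ and $|b_i|$, there are at most $|A|\,|R_i|$ possibilities for $R_i$. Hence
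$$H(R_i\mid U_i)\le\mathbb E\log|R_i|+C.\tag{6}$$

Every subword $v$ of $U_i$ arises from a possibly empty subword $v_0$ of $R_i$ by changing at most one letter and adding at most $\ell$ letters at each end. Thus
$$|F(v)-F(v_0)|\le(2\ell+3)D.\tag{7}$$
If $v$ is a prefix or suffix of $U_i$, then $v_0$ is a prefix or suffix of $R_i$. So $U_i$ is $(\varepsilon_i,M')$-regular, with $M'=M+2\ell+(2\ell+3)D$.

**Step 2: recovering the cuts.** Put $V_i=U_i\cdots U_k$. We claim that if $N$ is large enough in terms of $K$, then for all $i<k$,
$$H\big(|U_i|\ \big|\ V_i\big)\le2\log2+\log(M'+1).\tag{8}$$

Consider two outcomes with the same value of $V_i$, in which $|U_i|$ equals $t$ and $t'$ respectively, with $t<t'\le t+N$. Let $v=V_i[t,t')$. In the second outcome $v$ is a suffix of $U_i$. In the first it is a prefix of $U_{i+1}$. Hence both $F(v)$ and $-F(v)$ are at least $|v|-M'$, and $t'-t\le M'$.

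Therefore, given $V_i$ and an interval of $N$ consecutive integers containing $|U_i|$, at most $M'+1$ values of $|U_i|$ are possible.

To locate such an interval, put
$$\Delta_i=\max_{0\le t\le r_{KN}(x_i)}|F(x_i[0,t))-2\varepsilon_it|.$$
By (2) and (7), each subword $v$ of $U_i$ of length $N$ satisfies $\varepsilon_iF(v)\ge2N-2\Delta_i-C$. This is positive if $\Delta_i<N/2$ and $N$ is large. On the other hand, the prefix $v$ of $U_{i+1}$ of length $N$ has $\varepsilon_iF(v)\le0$ once $N\ge M'$. Let
$$\tau=\min\{t\ge N:\ \varepsilon_iF(V_i[t-N,t))\le0\}.$$
This is a function of $V_i$, and $|U_i|\in[\tau-N,\tau)$ whenever $\Delta_i<N/2$.

Define $Z_i=0$ if $\Delta_i<N/2$, and $Z_i=\lceil|U_i|/N\rceil$ otherwise. In both cases $(V_i,Z_i)$ determines an interval of $N$ integers containing $|U_i|$.

Fix $K$ and let $N\to\infty$. By the ergodic theorem for the return map, $r_{KN}/N$ converges almost surely and in $L^1$. In particular it is uniformly integrable. Since $F(x_i[0,t))=2\varepsilon_it+o(t)$ almost surely, we also have $\Delta_i/N\to0$ almost surely. Consequently
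$$\mathbb EZ_i\le\mathbb E\Big[\Big(1+\frac{r_{KN}(x_i)+2\ell}{N}\Big)\mathbf 1_{\{\Delta_i\ge N/2\}}\Big]\longrightarrow0.$$
This bound does not depend on $k$, and depends on $i$ only through $\varepsilon_i$. For large $N$ we therefore have $H(Z_i)\le2\log2$ for all $i<k$, which proves (8).

**Step 3: the contradiction.** The word $W_k$ and the lengths $|U_1|,\dots,|U_{i-1}|$ determine $V_i$. By the chain rule, (6) and (8),
$$\sum_{i\le k}H(R_i)=H(R_1,\dots,R_k)\le H(W_k)+\sum_{i\le k}\mathbb E\log|R_i|+Ck.$$
Together with (4) and (5), this gives
$$\mathcal E(W_k)\ge k(\log\log K-C).$$
Choose $K$ with $\log\log K>C$, and then $N$ as in Step 2. This contradicts Lemma 1. ∎

## 5. Proof of Theorem B

Suppose that $\mu_+\ne\mu_-$ are as in Section 2. Take a large $n$ with $g(n)\le\frac15\log\log n$, and put
$$\lambda=\log\log n,\qquad g_0=\lfloor\lambda/5\rfloor,\qquad b=\lambda^2,\qquad m_j=\lceil\exp(3^jb)\rceil.$$
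Let $r$ be the largest integer with $2m_r\le n$. Then
$$r=(1+o(1))\,\lambda/\log3.$$
In this section $o(1)$ refers to $n\to\infty$ and is uniform in $i,j,k$.

**Step 1: the random word.** Take independent, identically distributed quadruples $(\varepsilon_i,x_i,J_i,L_i)$, $i\ge1$, as follows.

- The sign $\varepsilon_i$ is uniform. Given $\varepsilon_i$, the point $x_i$ has law $\mu_{\varepsilon_i}$.
- The pair $(J_i,L_i)$ is independent of $(\varepsilon_i,x_i)$.
- The level $J_i\in\{0,\dots,r\}$ satisfies $\mathbb P(J_i\ge j)=3^{-j}$ for $0\le j\le r$.
- Given $J_i=j$, the length $L_i$ is uniform on $\{m_j+1,\dots,2m_j\}$.

Put $R_i=x_i[-L_i,0)$ and let $W_0$ be the empty word. Given $W_{i-1}$, use LAS to change at most $g_0$ letters of $x_i[-n,0)$ so that it can precede $W_{i-1}$. Do this by a fixed rule that depends only on these two words. Let $U_i$ be the suffix of length $L_i$ of the changed word, and put $W_i=U_iW_{i-1}$. The changes are thus independent of $L_i$. Also $|W_k|\le nk$.

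Fix $k$. Let $\Theta=(\varepsilon_i,J_i)_{i\le k}$ and $\Lambda=\mathbb E\log m_{J_1}$. A block of fixed length $L$ drawn from $\mu_\varepsilon$ has entropy at least $Lh(\mu_\varepsilon)$. Its mean $\Phi$-value is at least $L\int\varphi\,d\mu_\varepsilon=-Lh(\mu_\varepsilon)$. Since $R_i$ determines $L_i$, and $H(L_i\mid\Theta)=\Lambda$, we get
$$H(R_1,\dots,R_k\mid\Theta)+\sum_{i\le k}\mathbb E\Phi(R_i)\ge k\Lambda.$$

Put $V_i=U_k\cdots U_i$. This word is determined by $W_k$ and $L_1,\dots,L_{i-1}$. The chain rule gives
$$H(R_1,\dots,R_k\mid\Theta)\le H(W_k)+\sum_{i\le k}H(L_i\mid V_i,\Theta)+\sum_{i\le k}H(R_i\mid U_i).$$
By (2), $\Phi(W_k)\ge\sum_{i\le k}\Phi(R_i)-kD(g_0+1)$. Combining these three inequalities,
$$\mathcal E(W_k)\ge\sum_{i\le k}\Big(\Lambda-H(L_i\mid V_i,\Theta)-H(R_i\mid U_i)-D(g_0+1)\Big).\tag{9}$$

**Step 2: the cost of repairs.** Let $\Gamma_i\subset\{1,\dots,n\}$ be the set of $l$ such that the letter of $x_i$ at position $-l$ was changed. Let $e_i$ record the elements of $\Gamma_i\cap[1,L_i]$ together with the original letters there. Then $U_i$ and $e_i$ determine $R_i$.

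Give a record the weight $\prod1/l$, with the product over its positions. The total weight of all records with at most $g_0$ positions is at most $(1+|A|(1+\log n))^{g_0}=e^{O(\lambda^2)}$. By (1) and the independence of $\Gamma_i$ and $L_i$,
$$H(e_i)\le\mathbb E\sum_{l\in\Gamma_i}\mathbb P(L_i\ge l)\log l+O(\lambda^2).$$
If $l>2m_r$, then $\mathbb P(L_i\ge l)=0$. Otherwise let $j\ge0$ be least with $l\le2m_j$. Then $L_i\ge l$ forces $J_i\ge j$, so
$$\mathbb P(L_i\ge l)\log l\le3^{-j}\log(2m_j)\le b+\log4.$$
Since $|\Gamma_i|\le\lambda/5$ and $b=\lambda^2$, we conclude that
$$H(R_i\mid U_i)\le\big(\tfrac15+o(1)\big)\lambda b.\tag{10}$$

**Step 3: the gain from the lengths.** Let $i\le k-\lambda3^r$. Let $i^*$ be the least index greater than $i$ with $J_{i^*}\ge J_i$. Call $i$ *good* if all of the following hold:

- $J_i\ge1$ and $i^*-i\le\lambda3^{J_i}$, so that $i^*\le k$;
- $\varepsilon_{i^*}=-\varepsilon_i$;
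- $R_i$ is $(\varepsilon_i,\lambda)$-regular and $R_{i^*}$ is $(\varepsilon_{i^*},\lambda)$-regular.

Given $J_i=j\ge1$, the variable $i^*-i$ is geometric with mean $3^j$. So the first condition fails with probability at most $1/\lambda$. Given all levels and lengths, the second condition has probability $1/2$, and the third fails with probability $o(1)$ by (3). Therefore
$$\mathbb P(i\text{ is good}\mid J_i=j)\ge\tfrac12-o(1)\qquad(1\le j\le r).\tag{11}$$

Suppose $i$ is good and $J_i=j$. Put $M'=\lambda+Dg_0$. Then $U_i$ is $(\varepsilon_i,M')$-regular and $U_{i^*}$ is $(-\varepsilon_i,M')$-regular. The words between them have levels below $j$, so their total length is at most
$$B_j=2\lambda3^jm_{j-1}.$$

Consider two such outcomes with the same $V_i$ and $\Theta$, in which $L_i$ equals $L$ and $L'>L$ respectively. In the second outcome, let $v$ be the prefix of $U_i$ of length $L'-L$. Then $\varepsilon_iF(v)\ge|v|-M'$.

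In the first outcome, $v$ is a suffix of $U_{i^*}\cdots U_{i+1}$, because $|v|<m_j<|U_{i^*}|$. So $v=v_1v_2$, where $v_1$ is a possibly empty suffix of $U_{i^*}$ and $|v_2|\le B_j$. This gives $\varepsilon_iF(v)\le M'+DB_j+D$.

Hence $L'-L\le2M'+D(B_j+1)$. Given $V_i$, $\Theta$ and the fact that $i$ is good, there are therefore at most $K_j=2M'+D(B_j+1)+1$ possible values of $L_i$. We have
$$\log K_j\le3^{j-1}b+O(j+\log\lambda),\qquad\text{so}\qquad\log m_j-\log K_j\ge\big(\tfrac23-o(1)\big)3^jb.$$

Revealing whether $i$ is good costs entropy at most $\log2$. If $i$ is not good, $L_i$ has at most $m_{J_i}$ possible values. Using (11) and $\mathbb P(J_i=j)\ge\frac23\cdot3^{-j}$, we obtain
$$\begin{aligned}\Lambda-H(L_i\mid V_i,\Theta)&\ge\sum_{j=1}^r\mathbb P(J_i=j,\ i\text{ good})(\log m_j-\log K_j)-\log2\\&\ge\big(\tfrac29-o(1)\big)rb=\Big(\frac2{9\log3}-o(1)\Big)\lambda b.\end{aligned}\tag{12}$$
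For the remaining indices $i>k-\lambda3^r$, the left side is nonnegative.

**Step 4: the contradiction.** By (9), (10) and (12),
$$\liminf_{k\to\infty}\frac{\mathcal E(W_k)}k\ge\Big(\frac2{9\log3}-\frac15-o(1)\Big)\lambda b.$$
Since $9\log3=9.887\ldots<10$, this is positive for large $n$. Fixing such an $n$ contradicts Lemma 1. ∎

## 6. Proof of Theorem C

We use a classical theorem of Israel [I]; see also [R, Corollary 3.17]: *for any finitely many ergodic measures on a full shift, there is a continuous potential for which all of them are equilibrium states.*

Apply it to $q$ distinct fully supported Bernoulli measures $\nu_1,\dots,\nu_q$ on $\Omega=\{0,1\}^{\mathbb Z}$, obtaining a potential $\psi$. Write $\psi$ as a series of locally constant functions with summable norms, and shift each term so that it depends only on nonnegative coordinates. This changes no integral against an invariant measure. After adding a constant, we may therefore assume that $\beta=e^\psi$ depends only on $\omega[0,\infty)$ and satisfies $3\le\beta\le B$ for some $B$. Write $P(\psi)$ for the pressure.

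We convert $\psi$ into entropy using expansions in the variable base $\beta$. The facts about such expansions in Steps 2 and 3 are standard in kind (see, for example, [S]), but we prove what we need.

Write $\beta_i=\beta(\sigma^i\omega)$ and $\beta_{i,j}=\beta_i\cdots\beta_j$. A string $a_0\cdots a_{n-1}$ of nonnegative integers is *$\omega$-admissible* if
$$\theta_i:=\sum_{j=i}^{n-1}\frac{a_j}{\beta_{i,j}}<1\qquad(0\le i<n).\tag{13}$$

Over the alphabet $\{0,1\}\times\{0,\dots,\lfloor B\rfloor\}$, let $\mathcal L$ consist of the words $(w,a)$ such that $a$ is $\omega$-admissible for some $\omega\in[w]$. This set is closed under taking subwords, and each of its words extends in both directions using the digit $0$. So it is the language of a subshift $X$.

**Step 1: $X$ has LAS.** Let $(u,a)$ and $(w,e)$ be legal, with witnesses $\omega$ and $\zeta$, and let $n=|u|$. Choose $\omega'$ with $\omega'[0,\infty)=u\,\zeta[0,\infty)$, and denote its bases by $\beta_i'$.

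Fix $m\ge2$ and choose $\delta>0$ with $e^{m\delta}\le1+\frac23B^{-m}$. By uniform continuity there is $\ell_m$, depending only on $m$, such that $|\log\beta_i-\log\beta'_i|\le\delta$ for $0\le i<n-\ell_m$.

Split $[0,n)$ into blocks of length $m$ contained in $[0,n-\ell_m)$, followed by a remainder of length less than $\ell_m+m$. Set all digits of $a$ in the remainder to zero. In each block, set the last digit to zero, and then decrease the last remaining nonzero digit, if there is one, by $1$. Call the result $a'$.

We claim that if $i$ lies in a block with last position $t$, then
$$\sum_{j=i}^t\frac{a'_j}{\beta'_{i,j}}+\frac1{\beta'_{i,t}}\le1.\tag{14}$$
This is clear if the sum vanishes. Otherwise the decreased digit has a position $k$ with $i\le k<t$, and the left side equals
$$\sum_{j=i}^k\frac{a_j}{\beta'_{i,j}}-\frac1{\beta'_{i,k}}+\frac1{\beta'_{i,t}}\le e^{m\delta}-\tfrac23B^{-m}\le1.$$

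Now check (13) for the string $a'e$ and the point $\omega'$. It holds at the positions of $e$, where the bases are those of $\zeta$. It holds on the remainder, where the digits vanish. By (14), it then holds on each block in turn, from right to left.

So $(u,a')(w,e)$ is legal, and $X$ has LAS with
$$g(n)=\min_{m\ge2}\,\lceil 2n/m+m+\ell_m\rceil=o(n).$$

**Step 2: $h_{\rm top}(X)\le P(\psi)$.** For $\gamma\ge3$, the transfer operator of $\theta\mapsto\gamma\theta\bmod1$ on $[0,1)$ is
$$\mathcal P_\gamma f(\theta)=\frac1\gamma\sum_{a\ge0}f\Big(\frac{a+\theta}\gamma\Big),$$
where $f$ is taken to be zero on $[1,\infty)$.

Let $f$ be a nonincreasing probability density with $f(0)\le\frac32$. Then $\mathcal P_\gamma f$ is a nonincreasing probability density, and comparing sums with integrals gives
$$\mathcal P_\gamma f(0)\le\frac{f(0)}\gamma+1\le\frac32,\qquad\mathcal P_\gamma f(\theta)\ge\int_{\theta/\gamma}^1f\ge\frac12.$$
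By induction, for any bases $\beta_i\ge3$,
$$\tfrac12\le\mathcal P_{\beta_{n-1}}\cdots\mathcal P_{\beta_0}1\le\tfrac32.\tag{15}$$

The value of this function at $0$ is the number of admissible strings of length $n$ divided by $\beta_{0,n-1}$. So there are at most $\frac32\beta_{0,n-1}$ such strings. Increasing the bases preserves admissibility, and hence
$$|\mathcal L_n|\le\frac32\sum_{w\in\{0,1\}^n}\prod_{i<n}\max_{[w]}\,\beta\circ\sigma^i=e^{nP(\psi)+o(n)}.$$
The last equality uses the uniform continuity of $\psi$.

**Step 3: an ergodic lift of each $\nu_j$.** Fix $\nu\in\{\nu_1,\dots,\nu_q\}$. On $\Omega\times[0,1)$ define
$$T(\omega,\theta)=(\sigma\omega,\ \beta(\omega)\theta\bmod1).$$
By (15), each $T^n_*(\nu\times\mathrm{Leb})$ has density in $[\frac12,\frac32]$ with respect to $\nu\times\mathrm{Leb}$. A weak-$*$ limit point in $L^\infty$ of the Cesàro averages of these densities gives a $T$-invariant probability measure $\hat\mu$. Its density lies in $[\frac12,\frac32]$ and its first marginal is $\nu$.

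To prove ergodicity, suppose that $Q=T^{-1}Q$ and $0<c=\hat\mu(Q)<1$. The projections to $\Omega$ of $\hat\mu|_Q$ and $\hat\mu|_{Q^c}$ are invariant and dominated by the ergodic measure $\nu$. So they equal $c\nu$ and $(1-c)\nu$. Thus the fibers of $Q$ satisfy
$$\mathrm{Leb}(Q_\omega)\ge\tfrac23c,\qquad\mathrm{Leb}([0,1)\setminus Q_\omega)\ge\tfrac23(1-c)\tag{16}$$
for almost every $\omega$. Fix $\omega$ such that (16) holds along its whole orbit.

The *digits* of $\theta$ are $a_i=\lfloor\beta_i\theta^{(i)}\rfloor$, where $T^i(\omega,\theta)=(\sigma^i\omega,\theta^{(i)})$. The set of $\theta$ with prescribed first $n$ digits is either empty or a half-open interval. The map $\theta\mapsto\theta^{(n)}$ sends such an interval affinely, with slope $\beta_{0,n-1}$, onto some $[0,t)$. Call the interval *full* if $t=1$.

Each interval of depth $n$ contains at most one non-full interval of depth $n+1$. Hence all but countably many $\theta$ lie in full intervals of arbitrarily large depth. Choose such a $\theta$ that is also a Lebesgue density point of $Q_\omega$. Along the corresponding depths, $\mathrm{Leb}(Q_{\sigma^n\omega})\to1$. This contradicts (16), so $\hat\mu$ is ergodic.

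**Step 4: the lift gives a fully supported MME.** Under $\hat\mu$, the process $(\omega_i,a_i)_{i\ge0}$ is stationary and ergodic, and all its words satisfy (13). Its two-sided extension is an ergodic measure $\mu$ on $X$ that projects to $\nu$.

If $(w,a)\in\mathcal L$, the strict inequalities (13) hold on a nonempty open set of $\omega\in[w]$. This set has positive $\nu$-measure. For each such $\omega$, the interval with digits $a$ contains the number $\theta_0$ of (13), so it has positive length. Thus $\mu[(w,a)]>0$, and $\mu$ is fully supported.

Each interval of depth $n$ has length at most $1/\beta_{0,n-1}$. Hence
$$\mu[(w,a)]\le\tfrac32\,\nu[w]\exp\big(-\min_{[w]}S_n\psi\big).$$
Take $-\frac1n\log$ of both sides, integrate with respect to $\mu$, and let $n\to\infty$. This gives
$$h(\mu)\ge h(\nu)+\int\psi\,d\nu=P(\psi)\ge h_{\rm top}(X).$$
So $\mu$ is an MME. The measures obtained from $\nu_1,\dots,\nu_q$ are distinct, because their projections are distinct. ∎
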